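# The Current-Current Correlation Function Near the Quantum Hall Critical Point in the High-Field Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prodan and Bellissard proposed that, near a plateau transition, the current-current correlation function depends on its two energies only through $(E+E'-2E_c)/|E-E'|^{\kappa/p}$. Their argument assumes the scaling laws of the transition and the existence of a continuous density. We prove this form, with neither assumption, for a disordered Landau level in the high-field limit. The exponent is $\kappa/p=3/7$. The scaling function is built from near-critical percolation loops, does not depend on the single-site distribution, and has a tail lighter than any Gaussian. The scaling laws of the conductivity and of the localization length are obtained as conclusions.

## 1. Introduction

Two laws summarize the observations at the plateau transitions of the integer quantum Hall effect [2]. The conductivity curves at different temperatures collapse onto one curve, and the localization length diverges:

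$$\boxed{\sigma(E_F,T)=F\big((E_F-E_c)\,T^{-\kappa}\big),\qquad \Lambda(E_F)\sim \Lambda_0|E_F-E_c|^{-\nu}.}\tag{1}$$

If the relaxation rate behaves as $T^p$, the exponents are expected to obey the Thouless rule $\kappa=p/2\nu$.

Both $\sigma$ and $\Lambda$ are integrals of the current-current correlation measure ${\rm d}m(E,E')$ [3,4]. Prodan and Bellissard [1] used this to propose an asymptotic formula for its density:

$$\boxed{f(E,E')\simeq g\!\left(\frac{E+E'-2E_c}{|E-E'|^{\kappa/p}}\right).}\tag{2}$$

They take (1) as given, assume that $f$ exists and is continuous, and select one solution of the resulting integral equation. They then test (2) numerically on the disordered Hofstadter model and fit $g$ by a Gaussian. Rigorous work on $m$ has concerned localized spectrum or distinct energies [5–7]. At Hall transitions, delocalization is known [3,8], but we know of no model in which (2) has been proved.

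Here we prove (1) and (2) in the high-field, or drift, regime, in which the magnetic length is small compared with the correlation length of the potential. The picture of guiding centers drifting along percolating level lines is classical [9,10]. Its dynamical conductivity was studied by Evers and Brenig [11] through simulations and scaling arguments. Gurarie and Zee [12] simulated the motion on the lattice we use, and noted that its correlation function at general energies was unknown. The exponent $3/7=(\frac43\cdot\frac74)^{-1}$ is the one suggested by percolation scaling. Our contribution is to prove that the entire rescaled measure converges, that the limit has a density, and that this density is universal.

We rely on Yao's recent scaling limit for near-critical loops [14] and on the natural parametrization of the critical interface [15]. The first does not record travel times, and the second holds only at criticality. Most of our work consists in obtaining the times off criticality and proving that the periods have a density.

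The order of limits matters. The field is sent to infinity before the critical point is approached. At fixed field, tunneling is expected to change the exponents close enough to $E_c$ [24]. We do not prove (2) in that regime, which is the one simulated in [1].

Section 2 defines the model, and Section 3 computes the high-field limit of $m$. Section 4 states the main theorem and deduces it from a statement about percolation, which is proved in Section 5.

## 2. A homogeneous Landau band

We set $\hbar={\rm e}=1$ and measure conductivities in units of ${\rm e}^2/h$.

Take the triangular lattice of unit spacing, shifted by a vector uniformly distributed in a unit cell. Attach to its sites independent variables $\omega_v$ with a density $\rho$ that is even, bounded and compactly supported, and is continuous and positive at $0$. Let $V$ be the function that is affine on each triangle and equals $\omega_v$ at $v$. It is stationary, bounded and Lipschitz.

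Let $D=(-{\rm i}\partial_1-A_1)+{\rm i}(-{\rm i}\partial_2-A_2)$, where $A$ generates a uniform field with $[D,D^*]=2b$. Let $\Pi$ project onto $\ker D$, the lowest Landau level, and write $\hat a=\Pi a\Pi$. The Hamiltonian is

$$H_b=\hat V .$$

The critical energy will be $E_c=0$.

The drift velocity is $u=(-\partial_2V,\partial_1V)$. Its flow $\varphi_t$ preserves $V$ and area. Fix a level $x$, and color $v$ black if $\omega_v<x$ and white otherwise. This is site percolation with parameter

$$q(x)=\tfrac12+\rho(0)x+o(x).$$

The level set $\{V=x\}$ has one segment in each two-colored triangle. Its components therefore follow the percolation interfaces, and they are almost surely closed loops.

In a two-colored triangle, let $a$ be the value of $|\omega_v-x|$ at the vertex whose color differs from the other two, and let $a',a''$ be the remaining values. The crossing time is the derivative with respect to the level of the area cut off:

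$$\tau=\frac{\sqrt3}{2}\,\frac{a}{(a+a')(a+a'')}\le\frac1{\max(a,a',a'')}.$$

Fix $x_0>0$ with $q(x_0)\le\frac34$, and let $|x|\le x_0$. Conditionally on the colors:

- $\mathbb E\tau^2\le C$;
- the times of triangles without a common vertex are independent;
- as $x\to0$, $\mathbb E\tau$ tends to a constant $\bar\tau>0$, which is the same for both types of triangle because $\rho$ is even.

Put $c_\rho=\rho(0)\,\bar\tau^{-3/7}$. Let ${\sf n}_x({\rm d}\gamma)$ be the mean number per unit area of loops at level $x$, each parametrized by time and taken up to translation. We write $\theta=\theta(\gamma)$ for the period.

## 3. The current-current correlation measure

Let $\mathcal T$ be the trace per unit area, and $J_j={\rm i}[H_b,\hat z_j]$ the current, where $z_1,z_2$ are the coordinates. As in [1], the isotropic measure $m_b$ is defined by

$$\int \Phi_1(E)\Phi_2(E')\,{\rm d}m_b=\tfrac12\sum_j\mathcal T\big(J_j\Phi_1(H_b)J_j\Phi_2(H_b)\big).$$

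With $\Phi_\beta$ the Fermi-Dirac function, the Kubo conductivity at relaxation rate $\Gamma$ is [4]

$$\sigma_b(\beta,E_F,\Gamma)=\int\frac{\Phi_\beta(E'-E_F)-\Phi_\beta(E-E_F)}{E-E'}\,\frac{2\pi\Gamma}{\Gamma^2+(E-E')^2}\,{\rm d}m_b.\tag{3}$$

For a loop $\gamma(s)=\sum_kc_ke^{{\rm i}y_ks}$, with $y_k=2\pi k/\theta$, and a measure ${\sf n}$ on loops, define

$$\mu[{\sf n}]=\frac1{4\pi}\int{\sf n}({\rm d}\gamma)\,\theta\sum_{k\ne0}y_k^2|c_k|^2\,\delta_{y_k},\qquad M(t)=\int{\sf n}({\rm d}\gamma)\int_0^\theta|\gamma(s+t)-\gamma(s)|^2{\rm d}s .$$

The measure $\mu[{\sf n}]$ is even, and Parseval's identity gives

$$\int\frac{2\pi\Gamma}{\Gamma^2+y^2}\,\mu[{\sf n}]({\rm d}y)=\frac{\Gamma^2}4\int_0^\infty e^{-\Gamma t}M(t)\,{\rm d}t.\tag{4}$$

Write $\mu_x$ and $M_x$ when ${\sf n}={\sf n}_x$.

**Proposition 1.** *In the variables $x=\frac12(E+E')$ and $y=b(E-E')$, the measure $b\,m_b$ converges weakly to ${\rm d}x\,\mu_x({\rm d}y)$ as $b\to\infty$.*

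*Proof.* For covariant operators put $\|A\|_2^2=(2\pi/b)\mathcal T(A^*A)$. For stationary square-integrable fields $a,c$, the Gaussian kernel of $\Pi$ gives

$$\langle\hat a,\hat c\rangle=\frac b{2\pi}\int e^{-b|z|^2/2}\,\mathbb E\big[\overline{a(0)}c(z)\big]{\rm d}z\longrightarrow\mathbb E[\bar a(0)c(0)].$$

Hence $\|\hat a\|_2^2\le\mathbb E|a|^2$ and $\|(1-\Pi)a\Pi\|_2\to0$. For bounded $a$ it follows that $\|\hat a\hat V-\widehat{aV}\|_2\to0$, and so $\|\hat a\,e^{{\rm i}sH_b}-\widehat{ae^{{\rm i}sV}}\|_2\to0$.

Next we use a standard Toeplitz identity. For real Lipschitz $a$, put $da=[D,a]=-{\rm i}(\partial_1+{\rm i}\partial_2)a$. We have $1-\Pi=D^*(DD^*)^{-1}D$ and $2b(DD^*)^{-1}=1-Z$, where $0\le Z\le1$ and $Z\Pi=0$. Thus

$$2b\,\Pi V(1-\Pi)a\Pi=\Pi\,\overline{dV}\,(1-Z)\,da\,\Pi .$$

Subtracting the adjoint gives

$$\big\|{\rm i}b[H_b,\hat a]-\widehat{u\cdot\nabla a}\big\|_2\le\|\nabla V\|_\infty\|(1-\Pi)\,da\,\Pi\|_2\longrightarrow0.\tag{5}$$

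For linear $a$ the error vanishes, so $J_j=\hat u_j/b$.

We need a dense set of fields that stay Lipschitz under the flow. Suppose the level line through $z$ is closed, avoids the sites, and crosses at most $R$ triangles. Let $w(z)$ be the minimum of $|V(z)-\omega_v|$ over the vertices of these triangles, and put $w=0$ at all other points. The lines with a given sequence of triangles fill an annulus on whose boundary $w$ vanishes, so $w$ is Lipschitz. The cutoff $\chi_R=\min\{1,(Rw-1)_+\}$ is therefore Lipschitz and invariant under the flow. It tends to $1$ almost everywhere as $R\to\infty$.

On $\{w>1/R\}$, the map from (level, time) to position is piecewise affine and preserves area. Its derivatives are bounded in terms of $R$. The period is affine in the level and bounded below. So $\varphi_t$ is locally Lipschitz there, with constant $C_R(1+|t|)$.

The fields $a=\chi_Rh$, with $h$ stationary, bounded and Lipschitz, thus form the required dense set. For them, (5) and Duhamel's formula give

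$$\big\|e^{{\rm i}tbH_b}\hat a\,e^{-{\rm i}tbH_b}-\widehat{a\circ\varphi_t}\big\|_2\to0 .$$

By density this holds for all square-integrable $a$. Taking $a=u_j$,

$$b\int e^{{\rm i}sE'+{\rm i}tb(E-E')}{\rm d}m_b\longrightarrow\frac1{4\pi}\mathbb E\big[e^{{\rm i}sV(0)}\,u(0)\cdot u(\varphi_t0)\big].$$

Since $|u|=|\nabla V|$, the area element is ${\rm d}(\text{level})\,{\rm d}(\text{time})$. The right side is therefore the Fourier transform of ${\rm d}x\,\mu_x({\rm d}y)$. Lévy's continuity theorem and $x-E'=y/2b$ finish the proof. ∎

The localization length of [1,3], evaluated on the limiting measure, is

$$\Lambda^2(x)=\int y^{-2}\mu_x({\rm d}y).$$

## 4. Behavior near the critical point

**Theorem.** *There are an even integrable function $g\ge0$ and constants $\sigma_c,\Lambda_0\in(0,\infty)$, all independent of $\rho$, with the following properties.*

*(a) For every continuous $\phi$ of compact support,*

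$$\boxed{\lim_{\epsilon\to0}\lim_{b\to\infty}\frac b{\epsilon^{10/7}}\int\phi\Big(\frac{E+E'}{2\epsilon^{3/7}},\frac{b(E-E')}\epsilon\Big){\rm d}m_b=\int\phi(x,y)\,g\Big(\frac{c_\rho x}{|y|^{3/7}}\Big){\rm d}x\,{\rm d}y.}$$

*(b) If $0<1/\beta=o(\epsilon^{3/7})$, then for every $x$,*

$$\lim_{\epsilon\to0}\lim_{b\to\infty}\sigma_b\big(\beta,x\epsilon^{3/7},\epsilon/b\big)=F(c_\rho x).$$

*Here $F$ is continuous, $F(0)=\sigma_c$, and $F(x)=\int\frac{2\pi}{1+y^2}\,g(x/|y|^{3/7})\,{\rm d}y$ for $x\ne0$.*

*(c) $\Lambda(x)\sim\Lambda_0|c_\rho x|^{-7/6}$ as $x\to0$.*

*(d) $\displaystyle\lim_{t\to0}\frac1t\int_0^tg=\frac{\sigma_c}{2\pi^2}$, and $\displaystyle\int_t^\infty g\le Ce^{-ct^{7/3}}$ for $t\geq1$.*

The factor $b\epsilon^{-10/7}$ in (a) is the Jacobian of the change of variables, so (a) is formula (2). We first record a uniqueness statement.

**Lemma 1.** *Let $\mu_n,\mu$ be even positive measures such that $\int(\Gamma^2+y^2)^{-1}{\rm d}\mu_n\to\int(\Gamma^2+y^2)^{-1}{\rm d}\mu<\infty$ for all $\Gamma>0$. Then $\mu_n\to\mu$ vaguely.*

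*Proof.* By partial fractions, the measures $\mu_n/(1+y^2)$, which have bounded mass, converge when tested against $(\Gamma^2+y^2)^{-1}$ for $\Gamma\neq1$. The closed span of these functions is an algebra. By Stone–Weierstrass it contains every even continuous function vanishing at infinity. ∎

In particular these integrals determine $\mu$. So, in any model, the solution selected in [1] is the only solution of the integral equation considered there.

Define the rescaled measures $\mu_{x,\epsilon}(B)=\epsilon^{-1}\mu_x(\epsilon B)$.

**Proposition 2.** *There are even measures $\mu^*_\lambda$, $\lambda\in\mathbb R$, independent of $\rho$, such that:*

*(i) $M_x(t)\le Ct$ for $|x|\le x_0$ and $t>0$.*

*(ii) If $\epsilon\to0$ and $c_\rho x\epsilon^{-3/7}\to\lambda$, then for every $\Gamma>0$,*

$$\int\frac{\mu_{x,\epsilon}({\rm d}y)}{\Gamma^2+y^2}\to\int\frac{\mu^*_\lambda({\rm d}y)}{\Gamma^2+y^2}<\infty .$$

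*For $\lambda\ne0$ this also holds with $\Gamma=0$.*

*(iii) $\mu_0^*$ is nonzero and has no atom at $0$. For $\lambda\ne0$, $\mu^*_\lambda$ is absolutely continuous.*

*(iv) $\mu_1^*([-Y,Y])\le Ce^{-c/Y}$ for $Y\le1$.*

*Proof of the Theorem.* By (ii) and Lemma 1, $\mu_{x,\epsilon}\to\mu^*_\lambda$ vaguely. Since (ii) holds along every sequence, its limit is continuous in $\lambda$. So $\mu_\lambda^*$ is vaguely continuous in $\lambda$.

Replacing $\epsilon$ by $a\epsilon$ gives

$$\mu^*_{\lambda a^{-3/7}}(B)=a^{-1}\mu^*_\lambda(aB).$$

Also $\mu^*_{-\lambda}=\mu^*_\lambda$, because $\rho$ is even. Therefore $\mu_0^*=g_0\,{\rm d}y$ with $g_0>0$. If $h$ is the density of $\mu_1^*$ and $g(t)=h(|t|^{-7/3})$, then

$$\mu^*_\lambda({\rm d}y)=g(\lambda/|y|^{3/7})\,{\rm d}y,\qquad\lambda\ne0 .$$

By (i) and (4), $\mu_{x,\epsilon}([-Y,Y])\le CY$. Proposition 1 and dominated convergence now give (a).

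By Proposition 1, the inner limit in (b) equals

$$-\int\Phi_\beta'(x'-x\epsilon^{3/7})\Big[\int\frac{2\pi}{1+y^2}\,\mu_{x',\epsilon}({\rm d}y)\Big]{\rm d}x'.$$

For $|x'|\le x_0$ the bracket is bounded, and it converges locally uniformly as a function of $x'\epsilon^{-3/7}$. The region $|x'|>x_0$ contributes $O(\epsilon^{-1}\beta e^{-\beta x_0/2})\to0$. This proves (b), with $\sigma_c=2\pi^2g_0$.

Part (c) is (ii) with $\Gamma=0$, and $\Lambda_0^2=\int y^{-2}\mu_1^*({\rm d}y)$. This is positive: if $\mu_1^*$ vanished, so would $\mu_0^*$, by scaling and continuity.

For (d), test $\mu^*_\lambda\to g_0\,{\rm d}y$ against $y^{-10/7}1_{[1,2]}$. This shows that the mean of $g$ over $[2^{-3/7}\lambda,\lambda]$ tends to $g_0$. Summing over such intervals gives the first statement. The second is (iv) after the substitution $t=y^{-3/7}$. ∎

We close this section by comparing with the predictions of [1].

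1. In the averaged sense of (d), the scaling density vanishes at the diagonal away from $E_c$, and tends to $\sigma_c/2\pi^2$ along the other directions into the critical point. It is constant along the curves $E+E'=t|E-E'|^{3/7}$.
2. If $\Gamma\propto T^p$ with $p<7/3$, then (b) is the first law in (1), with $\kappa=3p/7$.
3. The Thouless rule holds with $\nu=7/6$. This differs from the exponent $4/3$ of the size $\xi$ of the largest loops, which [12] associates with the mean-square length. The reason is that only a fraction $\xi^{-1/4}$ of the trajectories reach that size.
4. By (d), $g$ is not a Gaussian in this regime.

## 5. Percolation analysis

### 5.1 Setting and known results

Write $q=\frac12+\lambda\ell^{-3/4}\in[\frac14,\frac34]$ and shrink all lengths by the factor $\ell$. The loops carry two clocks.

- The *edge clock* gives each edge of an interface the duration $\ell^{-7/4}$.
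- The *drift clock* is the true travel time at the level $x$ with $q(x)=q$, divided by $\bar\tau\ell^{7/4}$.

Let ${\sf n}_{\ell,\lambda}$ be the loop intensity, with either clock. If $\epsilon^{-1}=\bar\tau\ell^{7/4}$, the drift clock gives $\mu[{\sf n}_{\ell,\lambda}]=\mu_{x,\epsilon}$, and $\lambda=(1+o(1))c_\rho x\epsilon^{-3/7}$ as $x\to0$.

Arms are always of alternating colors. We use the following results.

**(P1)** Let $\xi=|\lambda|^{-4/3}$ and $\ell^{-1}\le r\le R/2$. Two arms cross an annulus of radii $r,R$ with probability at most $C(r/R)^{1/4}e^{-cR/\xi}$. Four arms do so with probability at most $C(r/R)^{5/4}$. For $R=O(\xi)$, two arms in a half-plane have probability $O(r/R)$. The mean number of loops of diameter at least $r$ meeting a square of side $r$ is bounded [18–21].

**(P2)** For bounded $\lambda$, the loop ensembles are tight in the uniform distance modulo reparametrization [22]. They converge in law for $\lambda=0$ [13]. For each $\lambda\ne0$ they converge along a particular sequence $\lambda_\ell\to\lambda$ [14, Theorem 1.1].

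**(P3)** Fix an annulus with piecewise smooth boundary. In the monotone coupling, the probability that its two-arm or four-arm event differs between $q$ and $\frac12$ tends to zero, uniformly in $|\lambda|\le\lambda_0$, as $\ell\to\infty$ and then $\lambda_0\to0$ [16,17].

**(P4)** At $q=\frac12$, the interface $\gamma^{ab}$ between two boundary points of a disc, run by the edge clock, converges uniformly in law to a continuous parametrization of ${\rm SLE}_6$. The time that the limit spends in a square $Q$ is its Minkowski content, $c_*\lim_{s\to0}s^{-1/4}{\rm Area}\big((\gamma^{ab}\cap Q)^s\big)$. Here $c_*$ is a constant and the superscript $s$ denotes the $s$-neighborhood [15, Theorem 1.4].

**(P5)** At $q=\frac12$, consider the event that three arms inside a disc join some boundary arc of length $\delta$ to a fixed distance. Its probability tends to zero as $\ell\to\infty$ and then $\delta\to0$ [13,20].

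In [14,15] the normalizations are expressed through arm probabilities. These are asymptotic to pure powers by [21, Theorem 1.3], which gives the forms above.

Since the conditional mean of $\tau$ is bounded, (P1) gives, for both clocks,

$$\int\theta\,1\{{\rm diam}\,\gamma\ge r\}\,{\rm d}{\sf n}_{\ell,\lambda}\le Cr^{-1/4}e^{-cr/\xi}.\tag{6}$$

For a square $Q$ of side $r\ge\ell^{-1}$, let $N_Q$ be the total edge-clock duration of the edges in $Q$ that have two arms to distance $r/3$.

**Lemma 2.** *$\mathbb EN_Q^k\le(Ckr^{7/4})^k$ for all $k\ge1$.*

*Proof.* Work in lattice units, with $n=r\ell$. It suffices to treat $k\geq2$. Given edges $e_1,\dots,e_k$, let $d_i$ be the distance from $e_i$ to the nearest other one. The discs of radii $d_i/5$ about the $e_i$ are disjoint. So all $k$ edges are counted with probability at most

$$\prod_iC(1+d_i)^{-1/4}\le C^k\sum_j\prod_iG(e_i,e_{j(i)}),\qquad G(e,e')=(1+|e-e'|)^{-1/4}.$$

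Here $j$ runs over the maps of $\{1,\dots,k\}$ to itself without fixed points, of which there are at most $k^k$. The graph of $j$ consists of cycles with trees attached. The row sums and the Hilbert–Schmidt norm of $G$ are $O(n^{7/4})$. Summing first over leaves and then over cycles gives $(Cn^{7/4})^k$ for each $j$. ∎

Thus $N_Q/r^{7/4}$ has a bounded exponential moment. The loops with diameter in $[r,2r)$ that meet a square of side $r$ have total duration at most a sum of boundedly many $N_Q$. Hence, for the edge clock,

$$\int\theta\,1\{\theta\ge t,\ r\le{\rm diam}\,\gamma<2r\}\,{\rm d}{\sf n}_{\ell,\lambda}\le Cr^{-1/4}e^{-ct\,r^{-7/4}}.\tag{7}$$

### 5.2 Convergence of the clocks

We adapt the idea of [16] that a counting measure can be recovered from macroscopic information.

Write $aQ$ for the square concentric with $Q$ and $a$ times as large. Fix $K\ge30$. A *passage* is a maximal arc inside $KQ$ that meets $3Q$ and belongs to a loop leaving $KQ$. Call $Q$ *crowded* if four arms join $3Q$ to the circle of radius $Kr/3$ about its center. This has probability $O(K^{-5/4})$. An uncrowded square has at most one passage.

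For $s\le r/10$, let $L_Q$ be the edge-clock time spent in $Q$ by passages, and put

$$A_Q=c_*s^{-1/4}{\rm Area}\{z\in Q:{\rm dist}(z,\text{passages})\le s\}.$$

Then $L_Q\le N_Q$ and $A_Q\le N_Q'$, where $N_Q'$ is defined like $A_Q$ but only requires two arms from distance $s$ to distance $r/3$ around $z$. The proof of Lemma 2 gives $\mathbb EN_Q'^2\le Cr^{7/2}$. Both $N_Q$ and $N_Q'$ are determined inside $3Q$, so they are independent of whether $Q$ is crowded.

**Lemma 3.** *Given $K$ and $\delta>0$, there are $\eta,t_0,\lambda_0>0$ with the following property. If $s=\eta r$, $|\lambda|r^{3/4}\le\lambda_0$ and $r\ell$ is large, then*

$$\mathbb E|L_Q-A_Q|\le Cr^{7/4}K^{-5/4},\tag{8}$$

$$\mathbb P\big(Q\text{ is uncrowded, a passage meets }\tfrac12Q,\ L_Q<t_0r^{7/4}\big)\le\delta.\tag{9}$$

*The constant $C$ does not depend on $K$.*

*Proof.* By rescaling we may take $r=1$.

*The case $\lambda=0$.* The crowded event contributes $O(K^{-5/4})$ to (8). Suppose that $Q$ is uncrowded and has a passage. In the disc of radius $K/3$ there is then exactly one boundary-to-boundary interface arc $P$ meeting $3Q$. By (P5), outside an event of arbitrarily small probability, its endpoints are well separated by one of finitely many fixed pairs $a,b$.

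Impose the boundary colors that define $\gamma^{ab}$. The black side of $P$ then joins the black boundary arc, and its white side joins the white arc. Hence $P\subset\gamma^{ab}$, and the two curves agree in $3Q$. So $L_Q$ and $A_Q$ equal the corresponding quantities for $\gamma^{ab}$.

By (P4), these differ by $o(1)$ in probability as $\ell\to\infty$ and then $\eta\to0$. (The strips of width $\eta$ along $\partial Q$ contribute $O(\eta)$ in mean.) The $L^2$ bounds turn this into (8) and also control the exceptional event. Continuity of the limiting parametrization gives (9).

*The case of small $\lambda$.* By (P3), $A_Q$ and the arm events in (9) are close to their critical versions. It remains to prove

$$\mathbb E|L_Q(q)-L_Q(\tfrac12)|\le C_K|\lambda|.\tag{10}$$

We use Kesten's pivotal count [18], in lattice units. Consider the event that the interface through a given edge $e\in Q$ leaves $KQ$.

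A pivotal site at distance $d$ from $e$, and far from $\partial(KQ)$, has four arms to distance of order $d$. There are also two arms from $e$, outside a bounded number of scales near $d$. This has probability at most $C_Kd^{-5/4}\ell^{-1/4}$.

A pivotal site at distance $d$ from $\partial(KQ)$, and far from $e$, also has four arms to distance of order $d$. In addition, for one of its colors the loop through $e$ stays inside $KQ$. This gives two half-plane arms from $d$ to order $\ell$. The probability is at most $C_Kd^{-5/4}(d/\ell)\ell^{-1/4}$.

Summing over sites, the mean number of pivotals is $O(\ell^{1/2})$. There are $O(\ell^2)$ edges, each of duration $\ell^{-7/4}$, and $|q-\frac12|=|\lambda|\ell^{-3/4}$. Integrating along the monotone coupling gives (10). ∎

We shall also use the following count. Let the halves $\frac12Q$ tile a region of size $O(Kr)$. On average $O(K^{3/4})$ of the squares are crowded, while an arc of diameter at least $Kr$ meets at least $K$ of the halves. By Markov's inequality,

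$$\mathbb P\big(\text{every such arc meets }\tfrac12Q\text{ for some uncrowded }Q\big)\ge1-O(K^{-1/4}).\tag{11}$$

**Lemma 4.** *Suppose that $\lambda$ stays bounded and that the loops converge in law along a sequence $\ell\to\infty$. Then they converge together with their clocks. The two clocks have the same limit, and it is given by a function of the limiting curve that does not depend on the sequence.*

*Proof.* Fix a bounded window. Consider all arcs $\alpha$ in the window that belong to loops of diameter at least $\delta$, and let $t(\alpha)$ be their edge-clock duration. Choose $K$, then $\eta$ and $\lambda_0$ from Lemma 3, and then a small $r$. Tile the window by squares $Q$ of side $r$, and split

$$t(\alpha)-c_*s^{-1/4}{\rm Area}(\alpha^s)$$

into contributions from the squares.

A square contributes only if $\alpha$ meets $3Q$. This requires two arms from $KQ$ to distance $\delta/4$. That event has probability at most $C(Kr/\delta)^{1/4}$ and is independent of the interior of $KQ$.

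If $Q$ is uncrowded and $KQ$ contains no endpoint of $\alpha$, then $\alpha$ contains the unique passage, and the contribution is $L_Q-A_Q$. In every case the contribution is at most $N_Q+N_Q'$ in absolute value.

Only $O(K^2)$ squares lie near the endpoints. The second moment bounds give $\mathbb E\max_Q(N_Q+N_Q')\le Cr^{3/4}$. Therefore

$$\limsup_\ell\,\mathbb E\sup_\alpha\big|t(\alpha)-c_*s^{-1/4}{\rm Area}(\alpha^s)\big|\le Cr^{-2}(Kr/\delta)^{1/4}r^{7/4}K^{-5/4}+CK^2r^{3/4}.\tag{12}$$

The first term is $O(1/K)$. So the right side can be made as small as we wish.

Now couple the ensembles so that the loops converge almost surely. Distinct macroscopic loops do not share a limit. Otherwise every small square that they meet would be crowded, contradicting (11) as $K\to\infty$.

For fixed $s$, ${\rm Area}(\alpha^s)$ is continuous in the Hausdorff distance. By (12), the edge clocks therefore converge in probability, uniformly over arcs. Their limit is a limit of the functionals $c_*s^{-1/4}{\rm Area}(\alpha^s)$ along a fixed sequence of values of $s$.

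For the drift clock, condition on the colors. Divide the triangles into boundedly many classes, so that triangles of one class have no common vertex. Apply Kolmogorov's maximal inequality within each class and each loop. The loops in question cross $O(\ell^{7/4})$ triangles of the window on average. So the two clocks differ, uniformly over arcs, by $O(\ell^{-7/8})+o(1)$ in probability. ∎

Let ${\sf n}^*_\lambda$ be the intensity of the timed limiting loops along the sequence in (P2), and define

$$\mu^*_\lambda=\mu[{\sf n}^*_\lambda].$$

### 5.3 Large displacements

**Lemma 5.** *For bounded $\lambda$ and $t$, large $\ell$, either clock, and $k\ge1$,*

$$\int{\sf n}_{\ell,\lambda}({\rm d}\gamma)\int_0^\theta1\{|\gamma(s+t)-\gamma(s)|\ge k\}\,{\rm d}s\le Ce^{-ck}.$$

*Proof.* Call a square $B$ of side $n$ *fast* if some arc joins $B$ to $\partial(3B)$ in time less than $t_1$. We claim that this has probability less than any prescribed $\varepsilon_0$, for suitable $n$ and $t_1$ and all large $\ell$.

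Take $r=n/4K$ and apply (11) to the ring $\frac52B\setminus\frac32B$. With high probability, each crossing arc meets $\frac12Q$ for an uncrowded $Q$. The arc then contains the passage of $Q$ and takes time at least $L_Q$. Apply (9) with $\delta=K^{-3}$, choosing $n$ so small that $|\lambda|r^{3/4}\le\lambda_0$. This proves the claim for the edge clock. The last paragraph of the proof of Lemma 4 extends it to the drift clock.

Tile the plane by such squares. A trajectory from the origin to distance $k$ meets a self-avoiding path of $m\asymp k$ squares that starts at a bounded distance from the origin and avoids the disc of radius $3$. At least $m/25$ of these squares belong to one residue class modulo $5$.

For the squares of one class, the enlargements $3B$ are disjoint and fastness is independent. The trajectory crosses each $3B\setminus B$, so at most $t/t_1$ of them are not fast. For large $k$, a union bound over paths and subsets gives probability at most $C^m\varepsilon_0^{m/50}\le e^{-ck}$.

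The integral in the lemma is at most $C\ell^{1/4}$ times an expectation, weighted by the crossing time of the triangle at the origin. The weight, and the required two arms to distance $1$, are independent of the squares just used. Together they contribute $O(\ell^{-1/4})$. Bounded values of $k$ are covered by (6). ∎

At $\lambda=0$ the claim in this proof holds for every $n$. So, in the critical limit, every arc of positive diameter takes positive time.

### 5.4 Dependence on the level

Fix a compact interval $I\subset(0,\infty)$. Consider functionals of the two forms

$$\Psi(\gamma)=\psi(\theta),\qquad\Psi(\gamma)=\int_0^\theta\!\!\int_0^\theta k(\theta,t)\,h\big(\gamma(s+t)-\gamma(s)\big)\,{\rm d}t\,{\rm d}s.\tag{13}$$

Here $\psi$ is Hölder continuous of order $3/4$, $k$ is Lipschitz, and $h$ is bounded. Both $\psi$ and $k$ vanish for $\theta\notin I$.

**Lemma 6.** *For the edge clock, $\big|\partial_\lambda\int\Psi\,{\rm d}{\sf n}_{\ell,\lambda}\big|\le C_\Psi$ uniformly in $\ell$. For the first form, $C_\Psi=C_I\|\psi\|_{C^{3/4}}$.*

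*Proof.* The integral is a finite sum over loop shapes. By Russo's formula and translation invariance, its derivative is a constant times $\ell^{5/4}\,\mathbb E\Delta$. Here $\Delta$ is the change of $\sum_\gamma\Psi(\gamma)$ when one fixed site turns from white to black.

Remove the six edges around that site. The loops touching its hexagon leave at most three arcs, which do not depend on its color. Let $R_1\ge R_2\geq\ell^{-1}$ be dyadic approximations to the two largest radii of these arcs. Let $S'$ be the total duration of all the arcs and the hexagon. Let $S$ be the same sum with the arc of largest radius omitted.

For either color, one loop consists of the largest arc and a piece of duration at most $S$. The other loops have duration at most $S$. Replacing such a piece changes the period, and the time between two points of the common arc, by at most $S$. For the second form in (13), when $S\le1$, the remaining pairs of points have measure $O(S)$. Also $\Delta=0$ unless $S'\ge\min I$. Hence

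$$|\Delta|\le C_\Psi\min(1,S^{3/4})\min(1,S').$$

Given values of $R_1,R_2$ require four arms to distance $R_2$ and two arms onward to $R_1$. This has probability at most $C\ell^{-5/4}R_2^{-1}R_1^{-1/4}$.

Split $S$ and $S'$ over dyadic annuli about the site. The duration in the annulus of radius $r$ is bounded by a sum of boundedly many variables $N_Q$, which depend only on sites at distance comparable to $r$. Its $L^2$ norm is $O(r^{7/4})$. Discarding the arm conditions in two such annuli costs a constant factor and makes the remaining conditions independent of these variables.

Using subadditivity of $S\mapsto S^{3/4}$ and the Cauchy–Schwarz inequality, we obtain

$$\ell^{5/4}\mathbb E|\Delta|\le C_\Psi\sum_{R_2\le R_1}R_2^{-1}R_1^{-1/4}\min(1,R_2^{21/16})\min(1,R_1^{7/4}).$$

This dyadic sum is finite. ∎

### 5.5 Proof of Proposition 2

**(i)** Choose $\ell$ so that the given time rescales to $1$. We must bound the rescaled $M(1)$.

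- If $|\lambda|\ge1$, then (6) gives $M(1)\le\int\theta\,{\rm diam}^2\,{\rm d}{\sf n}_{\ell,\lambda}\le C\xi^{7/4}\le C$.
- If $|\lambda|\le1$ and $\ell$ is large, use (6) for displacements below $1$ and Lemma 5 for the others.
- The remaining times are bounded, and for them $M_x(t)\le Ct^2$ because the speed is bounded.

**(ii)** By (4), it suffices to prove convergence of $\int e^{-\Gamma t}M(t)\,{\rm d}t$ along a given sequence $\lambda_\ell\to\lambda$.

First replace $|z|^2$, in the definition of $M$, by a continuous cutoff $h(z)$ with compact support away from $0$. By (6), Lemma 5 and (i), the error can be made uniformly small. The resulting loop functional is continuous under joint uniform convergence of curve and clock. It is bounded by $C\theta$ and vanishes on small loops.

By (6), large loops are negligible. By Lemma 2, the total duration of the remaining loops near a unit square is bounded in $L^2$. Along any subsequence on which the loops converge, Lemma 4 therefore gives the same limit for both clocks. So we may use the edge clock.

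Next insert a Lipschitz cutoff $\chi(\theta)$ with compact support in $(0,\infty)$. Short periods are negligible by the bound on the number of loops in (P1). Long periods are negligible by (6) and (7). The functional now has the form (13), with

$$k(\theta,t)=\chi(\theta)\,\frac{e^{-\Gamma t}}{1-e^{-\Gamma\theta}}.$$

Lemma 6 allows us to replace $\lambda_\ell$ by the sequence in (P2). Along that sequence the limit is the integral against ${\sf n}_\lambda^*$. Removing the cutoffs by monotone convergence proves the claim.

For $\Gamma=0$ and $\lambda\ne0$, apply the same steps to

$$\int y^{-2}\mu[{\sf n}]({\rm d}y)=\frac1{8\pi}\int{\sf n}({\rm d}\gamma)\,\frac1\theta\int_0^\theta\!\!\int_0^\theta|\gamma(s+t)-\gamma(s)|^2\,{\rm d}t\,{\rm d}s .$$

Large displacements are now controlled by the exponential factor in (6).

**(iii)** The measure $\mu_0^*$ has no atom at $0$ by its definition. It is nonzero by the remark after Lemma 5.

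Let $\lambda\ne0$, and let $\vartheta_\lambda$ be the distribution of the period on $(0,\infty)$ under ${\sf n}_\lambda^*$. By (6), (7) and Lemmas 4 and 6, it is the limit of the discrete period distributions along any sequence $\lambda_\ell\to\lambda$. Changing $\ell$ by a constant factor gives

$$\int\psi\,{\rm d}\vartheta_{\lambda a^{3/7}}=a^{8/7}\int\psi(\theta/a)\,\vartheta_\lambda({\rm d}\theta).$$

By Lemma 6, the left side is Lipschitz near $a=1$, with constant $C\|\psi\|_{C^{3/4}}$. Differentiating the right side, we find for smooth $\psi$ supported in $I$ that

$$\Big|\int\psi'(\theta)\,\theta\,\vartheta_\lambda({\rm d}\theta)\Big|\le C_{I,\lambda}\|\psi\|_{C^{3/4}}.\tag{14}$$

Such an inequality forces a density, as in the method of Debussche and Romito [23]. Let $j_h$ be a smooth, even, compactly supported approximate identity of width $h$. Let $|w|\le1$ be supported in a compact subset of the interior of $I$. Then $w*(j_h-j_{2h})=\psi'$ for a compactly supported $\psi$ with $\|\psi\|_\infty\le Ch$ and $\|\psi'\|_\infty\le2$. Hence $\|\psi\|_{C^{3/4}}\le Ch^{1/4}$.

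By (14), the mollifications of $\theta\,\vartheta_\lambda({\rm d}\theta)$ at widths $2^{-n}$ form a Cauchy sequence in $L^1_{\rm loc}$. So $\vartheta_\lambda$ is absolutely continuous. If $B$ is a null set, then so is $\bigcup_{k\ne0}\{\theta:2\pi k/\theta\in B\}$. Thus $\mu^*_\lambda(B)=0$.

**(iv)** Use the edge clock with $\lambda$ near $1$, and tile the plane by squares of a large fixed side $r$. By (P1), $\mathbb P(N_Q>0)\le Cr^2e^{-cr}$, which we make smaller than a small $\varepsilon_0$. By Lemma 2, we can choose $a>0$ with $\mathbb Ee^{8aN_Q}\le2$.

The $N_Q$ are independent within each of the four parity classes of squares. For any set of $n$ squares, Hölder's inequality gives

$$\mathbb E\big[e^{a\sum N_Q};\ \text{all }N_Q>0\big]\le(2\varepsilon_0)^{n/8}.$$

There are at most $C^n$ connected sets of $n$ squares containing a given square. Therefore the sum of the $N_Q$ over the cluster of $\{N_Q>0\}$ containing that square has a bounded exponential moment. This sum dominates the total duration of the loops of diameter at least $r$ that meet the square.

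Smaller loops are covered by (7). Passing to the limit,

$$\int\theta\,1\{\theta\ge t\}\,{\rm d}{\sf n}_1^*\le Ce^{-ct},\qquad t\ge1.$$

Only loops with $\theta\ge2\pi/Y$ have nonzero frequencies in $[-Y,Y]$. Hence

$$\mu_1^*([-Y,Y])\le\frac{Y^2}{4\pi}\int\theta\,{\rm diam}^2(\gamma)\,1\{\theta\ge2\pi/Y\}\,{\rm d}{\sf n}_1^*\le Ce^{-c/Y},$$

by the Cauchy–Schwarz inequality and (6). ∎

## 6. Conclusions

For a disordered Landau level in the high-field limit, the asymptotic form proposed in [1] holds without any scaling or regularity hypothesis. The exponents are $\kappa/p=3/7$ and $\nu=7/6$. The scaling function is the velocity spectrum of the near-critical percolation loops, run in their natural time. The single-site distribution enters only through the constant $c_\rho$.

Three questions remain open. We have shown that $g$ is integrable and has the predicted limits in an averaged sense, but not that it is continuous. We have not computed $\sigma_c$, for which simulations suggest a value near $0.43$–$0.45$ [11,12]. Finally, formula (2) remains unproved at fixed magnetic field.
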